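\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\numberwithin{equation}{section}

\title{On biharmonic maps with constant boundary data in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

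\begin{document}

\begin{abstract}
By a theorem of Lemaire, a harmonic map from a disc which is constant on the boundary is constant. We decide the corresponding question for biharmonic maps on the four-dimensional ball. This is the critical case, in which the Pohozaev identity leaves one Cauchy datum undetermined.

For intrinsic biharmonic maps Lemaire's theorem holds, with no assumption on the target or on the size of the energy. The proof uses the conformal-bienergy to pass to the hyperbolic metric of the ball, for which the map turns out to be harmonic. For extrinsic biharmonic maps the theorem fails: every closed manifold of dimension at least eight has a Euclidean embedding carrying a counterexample. In particular, the biharmonic half-spheres which appear as a possible obstruction in boundary regularity theory do exist.

We also obtain a Liouville theorem on half-spaces of any dimension, a compactness result up to the boundary and a sharp maximum principle.
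\end{abstract}

\maketitle

\section{Introduction}

For a map $\phi\colon(M^m,g)\to(N^n,h)$ between Riemannian manifolds, the \emph{energy} is
\[
E(\phi)=\frac12\int_M|d\phi|^2\,v_g .
\]
Its critical points, the \emph{harmonic maps}, are those whose tension field $\tau(\phi)=\tr\bar\nabla d\phi$ vanishes. Lemaire \cite{Le} proved that a harmonic map from a disc which is constant on the boundary is constant, whatever the target (see \cite{KW} for higher dimensional balls). The Pohozaev identity shows that the normal derivative vanishes on the boundary, and unique continuation does the rest. This theorem is the reason why harmonic maps produce no bubbles defined on a half-plane under a Dirichlet condition.

There are two standard fourth order versions of the energy. The \emph{bienergy}
\[
E_2(\phi)=\frac12\int_M|\tau(\phi)|^2\,v_g
\]
has as critical points the (intrinsic) \emph{biharmonic maps}. By \cite{Ji}, they are the solutions of
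\begin{equation}\label{eq:bitension}
\tau_2(\phi)=-J(\tau(\phi))=0,\qquad J(V)=\bar\Delta V+\tr R^N(d\phi(\cdot),V)d\phi(\cdot).
\end{equation}
If $N$ is a submanifold of a Euclidean space, one can also consider $\int_M|\Delta u|^2v_g$. Its critical points are the \emph{extrinsic biharmonic maps}, characterized by $\Delta^2u\perp T_uN$, see \cite{CWY}. In both cases the Dirichlet problem prescribes the map and its first derivatives on the boundary, so the analogue of Lemaire's theorem is the following question.

\medskip
\noindent\emph{Is a biharmonic map on the closed ball $\bar B^m$ constant, if its differential vanishes on $\partial B^m$?}
\medskip

For $m\geq5$ the Pohozaev identity gives a positive answer at once. For $m\le3$ the extrinsic energy can be minimized in homotopy classes, which gives non-constant solutions for suitable targets. In the critical dimension $m=4$ the identity only says that the second normal derivative vanishes on the boundary. Nothing is learned about the third, and so unique continuation does not apply. The same missing derivative is the well-known obstacle to excluding sign-changing solutions of the critical scalar biharmonic equation on a ball, see \cite[Chapter 7]{GGS}.

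The question matters for the behavior of solutions near the boundary. Altuntas and Scheven \cite{AS} studied extrinsic biharmonic maps in dimensions $m\ge5$ which satisfy a stationarity condition up to the boundary. They found two possible obstructions to compactness: non-constant Paneitz-biharmonic $4$-spheres, and non-constant Paneitz-biharmonic $4$-half-spheres with constant boundary values. Their boundary regularity theorem assumes that neither exists. Such a half-sphere is the same thing as an extrinsic counterexample to the question above. Boundary regularity for minimizers is treated in \cite{Ma}. For general critical points on $B^4$, the available uniqueness theorems require small energy, see \cite{HHW,LL,LZ} and the recent account in \cite{LRT}. To our knowledge, the question has remained undecided for both kinds of biharmonic maps.

Our tool is the \emph{conformal-bienergy}
\[
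E_2^c(\phi)=\frac12\int_M\Big(|\tau(\phi)|^2+\frac23\Scal|d\phi|^2-2\tr\langle d\phi(\Ric(\cdot)),d\phi(\cdot)\rangle\Big)v_g ,
\]
introduced by B\'erard \cite{Be} and studied systematically by Branding, Nistor and Oniciuc \cite{BNO}. Its critical points are called \emph{c-biharmonic}. We take two points from \cite{BNO}. A biharmonic map on a flat four-dimensional domain is c-biharmonic for every conformal metric. Moreover, for an Einstein metric the equation is a linear second order equation for the tension field. In \cite{BNO} this is used for the round metric. We use the hyperbolic metric of the ball, because the tension field for this metric does not see the missing third derivative.

Our first result answers the question for intrinsic biharmonic maps. We denote by $\nu$ the outward unit normal.

\begin{customthm}{\ref{thm:main}}
Let $\Omega\subset\R^4$ be a ball. More generally, let $\Omega$ be a smooth bounded domain with $\langle x,\nu\rangle\ge0$ on $\partial\Omega$, such that $\langle x,\nu\rangle>0$ on a non-empty open subset of $\partial\Omega$ contained in a round sphere or a hyperplane. Let $N$ be any Riemannian manifold. Then every biharmonic map $\phi\in C^\infty(\bar\Omega,N)$ with $d\phi=0$ on $\partial\Omega$ is constant.
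\end{customthm}

For flat boundaries the argument works in every dimension.

\begin{customthm}{\ref{thm:half}}
Let $\phi$ be a smooth biharmonic map from a closed half-space of $\R^m$ into any Riemannian manifold, with $d\phi=0$ on the boundary. If
\[
\liminf_{R\to\infty}\frac1R\int_{B_R^+}|\bar\nabla d\phi|^2=0,
\]
then $\phi$ is constant.
\end{customthm}

For extrinsic biharmonic maps the answer is the opposite one.

\begin{customthm}{\ref{thm:extrinsic}}
For every $n\geq8$ there are a smooth submanifold $N\subset\R^{n+3}$, diffeomorphic to $\s^n$, and a non-constant extrinsic biharmonic map $u\in C^\infty(\bar B^4,N)$ with $du=0$ on $\partial B^4$. Moreover, every closed connected manifold of dimension $n\ge8$ has an embedding in $\R^{2n+1}$ which carries such a map.
\end{customthm}

Thus the half-spheres of \cite{AS} exist, while their intrinsic counterparts never do. Consequences for compactness and boundary singularities are given in Corollaries \ref{cor:hemisphere} and \ref{cor:extrinsic} and in Proposition \ref{prop:compact}. We do not decide the extrinsic problem for the standard sphere $\s^n\subset\R^{n+1}$, nor the intrinsic problem on arbitrary star-shaped domains.

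We use the conventions $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\bar\Delta=-\tr\bar\nabla^2$, where $\bar\nabla$ is the connection on $\phi^{-1}TN$. On Euclidean domains we write $\Delta_0=\sum_i\partial_i^2$, $\phi_i=d\phi(\partial_i)$ and $\tau=\tau(\phi)$, and we sum over repeated indices. Domains are connected. The word ``biharmonic'' without qualification refers to \eqref{eq:bitension}.

\section{Preliminaries on biharmonic maps from flat domains}

\subsection{Conformal invariance}
The Euler--Lagrange operator of $E_2^c$ is
\[
\tau_2^c(\phi)=\tau_2(\phi)-\frac23\Scal\tau(\phi)+2\tr(\bar\nabla d\phi)(\Ric(\cdot),\cdot)+\frac13d\phi(\nabla\Scal).
\]
If $m=4$ and $g$ is replaced by $e^{2\rho}g$, then $\tau_2^c$ is multiplied by $e^{-4\rho}$, see \cite{Be,BNO}. For a flat metric $\tau^c_2=\tau_2$. For a four-dimensional metric of curvature $\kappa$ the formula becomes
\begin{equation}\label{eq:einstein}
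\tau_2^c(\phi)=-(J+2\kappa)\tau(\phi).
\end{equation}

Let $\phi$ be a smooth map on a domain of $\R^m$, and let $f$ be a function with $\Hess f=c\Id$ for a constant $c$. We set
\[
\sigma_f=f\tau-2\,d\phi(\nabla f).
\]
If $m=4$ and $f=(1-|x|^2)/2$ or $f=x_4$, then $f^{-2}g_{\R^4}$ is the hyperbolic metric on $\{f>0\}$, and the tension field for this metric is $f\sigma_f$. The operator $J-2$ in \eqref{eq:einstein} is then a twisted conformal Laplacian. Transforming it back to the flat metric leads to the following identity, which we verify directly.

\begin{Prop}\label{prop:key}
With $J$ taken with respect to the flat metric,
\[
J(\sigma_f)=-f\,\tau_2(\phi)+(4-m)\,c\,\tau .
\]
In particular, if $\phi$ is biharmonic, and $m=4$ or $f$ is affine, then $J(\sigma_f)=0$.
\end{Prop}

\begin{proof}
Since $\bar\nabla_i\phi_j=\bar\nabla_j\phi_i$, we have $\bar\nabla_i\bar\nabla_i\phi_j=\bar\nabla_j\tau+R^N(\phi_i,\phi_j)\phi_i$. Together with the product rule for a function $\eta$, this gives
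\begin{equation}\label{eq:rules}
J(\phi_j)=-\bar\nabla_j\tau,\qquad J(\eta V)=\eta J(V)-2\bar\nabla_{\nabla\eta}V-(\Delta_0\eta)V .
\end{equation}
Therefore
\[
J(f\tau)=-f\tau_2(\phi)-2\bar\nabla_{\nabla f}\tau-mc\,\tau,\qquad
J(d\phi(\nabla f))=-\bar\nabla_{\nabla f}\tau-2c\,\tau ,
\]
and the claim follows.
\end{proof}

\begin{Rem}
For real-valued functions the identity is classical. It is related to the Almansi decomposition, and to the tractor description of the Paneitz operator \cite{GP}. The computation of $J(d\phi(\nabla f))$ is of the kind used by Xin \cite{Xi}. What matters here is that for maps the equation for $\sigma_f$ is still linear and homogeneous.
\end{Rem}

\subsection{Boundary identities and unique continuation}
Suppose that $d\phi=0$ on an open part of the boundary. There the symmetric form $\bar\nabla d\phi$ vanishes whenever one argument is tangent to the boundary. Hence
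\begin{equation}\label{eq:bdry}
(\bar\nabla d\phi)(X,Y)=\langle X,\nu\rangle\langle Y,\nu\rangle\,\tau
\end{equation}
on this part. The next identity is the usual Pohozaev identity, which also follows from the stress-energy tensor of the bienergy \cite{LMO}.

\begin{Lem}\label{lem:poho}
Let $\Omega\subset\R^m$ be a smooth bounded domain and let $\phi\in C^\infty(\bar\Omega,N)$ be biharmonic with $d\phi=0$ on $\partial\Omega$. Then
\[
(m-4)\int_\Omega|\tau|^2+\int_{\partial\Omega}\langle x,\nu\rangle|\tau|^2=0 .
\]
\end{Lem}

\begin{proof}
Since $J$ is formally self-adjoint and $J(\tau)=0$, every section $V$ vanishing on $\partial\Omega$ satisfies
\begin{equation}\label{eq:green}
-\int_\Omega\langle\tau,J(V)\rangle=\int_{\partial\Omega}\langle\tau,\bar\nabla_\nu V\rangle .
\end{equation}
Take $V=d\phi(x)$. Then $J(V)=-\bar\nabla_x\tau-2\tau$ by \eqref{eq:rules}, and $\bar\nabla_\nu V=\langle x,\nu\rangle\tau$ by \eqref{eq:bdry}. The left-hand side of \eqref{eq:green} equals
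\[
\frac12\int_{\partial\Omega}\langle x,\nu\rangle|\tau|^2+\frac{4-m}2\int_\Omega|\tau|^2,
\]
and we conclude.
\end{proof}

We also need the stress-energy tensor $S=\frac12|d\phi|^2g_{\R^m}-\phi^*h$, viewed as a field of endomorphisms. It satisfies
\[
\Div S=-\langle\tau,d\phi\rangle,\qquad \tr S=\Big(\frac m2-1\Big)|d\phi|^2 .
\]
The following identity is of the type used by Sealey \cite{Se} for harmonic maps from hyperbolic space.

\begin{Lem}\label{lem:div}
If $\sigma_f=0$, then on the set $\{f>0\}$ we have
\[
\Div\big(f^{-2}S(\nabla f)\big)=-f^{-3}\Big(|\nabla f|^2-\frac{m-2}{2}\,cf\Big)|d\phi|^2 .
\]
\end{Lem}

\begin{proof}
The left-hand side equals
\[
-f^{-2}\langle\tau,d\phi(\nabla f)\rangle+cf^{-2}\tr S-f^{-3}|\nabla f|^2|d\phi|^2+2f^{-3}|d\phi(\nabla f)|^2 .
\]
The first and the last term cancel, because $f\tau=2d\phi(\nabla f)$.
\end{proof}

\begin{Lem}\label{lem:uc}
Let $\Omega\subset\R^m$ be a smooth domain and let $\phi$ and $V\in C(\phi^{-1}TN)$ be smooth on $\bar\Omega$. If $J(V)=0$, and $V=\bar\nabla_\nu V=0$ on a non-empty open subset $\Gamma$ of $\partial\Omega$, then $V=0$.
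\end{Lem}

\begin{proof}
We use the weak unique continuation theorem (see \cite{Ar}): a vector-valued function $v\in W^{2,2}_{loc}$ on a connected open set, which satisfies $|\Delta_0v|\le C(|v|+|Dv|)$ almost everywhere and vanishes on a non-empty open subset, is zero.

In any local frame of $\phi^{-1}TN$ the components of $V$ satisfy such an inequality. Near a point of $\Gamma$ their extension by zero is of class $C^{1,1}$ and satisfies it as well. Thus $V$ vanishes on an open subset of $\Omega$. The same theorem shows that the interior of the zero set of $V$ is closed in $\Omega$.
\end{proof}

\section{Biharmonic maps with constant boundary data}

\subsection{Bounded domains in $\R^4$}

\begin{Theorem}\label{thm:main}
Let $\Omega\subset\R^4$ be a ball. More generally, let $\Omega$ be a smooth bounded domain with $\langle x,\nu\rangle\ge0$ on $\partial\Omega$, such that $\langle x,\nu\rangle>0$ on a non-empty open subset of $\partial\Omega$ contained in a round sphere or a hyperplane. Let $N$ be any Riemannian manifold. Then every biharmonic map $\phi\in C^\infty(\bar\Omega,N)$ with $d\phi=0$ on $\partial\Omega$ is constant.
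\end{Theorem}

\begin{proof}
After a translation, a ball satisfies the general hypothesis. Let $\Gamma\subset\partial\Omega$ be the given open subset. Choose a non-constant function $f$, with $\Hess f=c\Id$, whose zero set is the sphere or hyperplane containing $\Gamma$.

By Lemma \ref{lem:poho} we have $\tau=0$ on $\Gamma$. Hence $\bar\nabla d\phi=0$ on $\Gamma$, by \eqref{eq:bdry}. On $\Gamma$ we thus have $\sigma_f=0$ and
\[
\bar\nabla_\nu\sigma_f=(\partial_\nu f)\tau+f\,\bar\nabla_\nu\tau-2(\bar\nabla d\phi)(\nu,\nabla f)-2c\,d\phi(\nu)=0 .
\]
Note that the unknown derivative $\bar\nabla_\nu\tau$ is multiplied by $f$, which vanishes there. Proposition \ref{prop:key} and Lemma \ref{lem:uc} now give
\begin{equation}\label{eq:hypharm}
f\tau=2\,d\phi(\nabla f)\qquad\text{on }\bar\Omega .
\end{equation}

\medskip\noindent
\textbf{Case A:} $f$ vanishes on all of $\partial\Omega$. Then $\Omega$ is a ball, and we may assume that $\Omega=B^4$, $f=(1-|x|^2)/2$ and $c=-1$. Equation \eqref{eq:hypharm} says that $\phi$ is harmonic for the hyperbolic metric. Lemma \ref{lem:poho} applied to $B^4$ gives $\bar\nabla d\phi=0$ on the whole boundary, so $|d\phi|=O(f^2)$. Hence the vector field $f^{-2}S(\nabla f)$ is $O(f^2)$. Integrating Lemma \ref{lem:div} over $\{f>\varepsilon\}$ and letting $\varepsilon\to0$, we obtain
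\[
\int_{B^4}f^{-3}\big(|x|^2+f\big)|d\phi|^2=0 .
\]
Thus $\phi$ is constant.

\medskip\noindent
\textbf{Case B:} $f\ne0$ on a non-empty open subset $\Gamma'$ of $\partial\Omega$. Near $\Gamma'$ we have $\tau=2f^{-1}d\phi(\nabla f)$. So $\tau=0$ on $\Gamma'$, and then $\bar\nabla d\phi=0$ on $\Gamma'$ by \eqref{eq:bdry}. Differentiating the expression for $\tau$ gives $\bar\nabla_\nu\tau=0$ on $\Gamma'$. Since $J(\tau)=0$, Lemma \ref{lem:uc} shows that $\tau=0$ in $\Omega$. Then $\Div(S(x))=|d\phi|^2$, while $S=0$ on $\partial\Omega$. The divergence theorem gives $d\phi=0$.
\end{proof}

\begin{Cor}\label{cor:hemisphere}
Let $N$ be any Riemannian manifold.
\begin{itemize}
\item[i)] Let $(M^4,g)$ be conformally diffeomorphic to $\bar B^4$, for instance the closed hemisphere $\s^4_+$. Then every smooth c-biharmonic map $M\to N$ whose differential vanishes on $\partial M$ is constant.
\item[ii)] Let $\Phi$ be a map from a closed half-space of $\R^5$ into $N$ which is homogeneous of degree zero, and smooth and biharmonic away from the origin. If $d\Phi=0$ on the boundary, away from the origin, then $\Phi$ is constant.
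\end{itemize}
\end{Cor}

\begin{proof}
Part i) follows from Theorem \ref{thm:main} and the conformal covariance of $\tau_2^c$. For ii), write $\Phi(x)=\psi(x/|x|)$. In polar coordinates $\tau(\Phi)=|x|^{-2}\tau(\psi)$ and
\[
\tau_2(\Phi)=-|x|^{-4}(J+2)\tau(\psi),
\]
where $J$ is the operator of $\psi$ on $\s^4_+$. By \eqref{eq:einstein} the map $\psi$ is c-biharmonic, and i) applies.
\end{proof}

\subsection{Half-spaces}
We write $y=x_m$, $\R^m_+=\{y>0\}$ and $B_R^+=B_R\cap\R^m_+$.

\begin{Theorem}\label{thm:half}
Let $\phi$ be a smooth biharmonic map from a closed half-space of $\R^m$ into any Riemannian manifold, with $d\phi=0$ on the boundary. If
\[
\liminf_{R\to\infty}\frac1R\int_{B_R^+}|\bar\nabla d\phi|^2=0,
\]
then $\phi$ is constant.
\end{Theorem}

\begin{proof}
Put $I(R)=\int_{B_R^+}|\bar\nabla d\phi|^2$. Hardy's inequality, applied to $|d\phi|$ on vertical segments, gives
\begin{equation}\label{eq:hardy}
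R^{-2}\int_{B_R^+}|d\phi|^2\le\int_{B_R^+}y^{-2}|d\phi|^2\le4I(R).
\end{equation}
Let $\eta\geq 0$ be supported in $B_R$ and equal to $1$ on $B_{R/2}$, with $|D^j\eta|\le CR^{-j}$ for $j=1,2$.

We apply \eqref{eq:green} to the compactly supported section $V=\eta\phi_m$. On the boundary $\bar\nabla_\nu V=-\eta\tau$. Using \eqref{eq:rules} and integrating the term $\eta\langle\tau,\bar\nabla_m\tau\rangle$ by parts, we get
\[
\frac12\int_{\{y=0\}}\eta|\tau|^2=\int_{\R^m_+}\Big(\frac12(\partial_m\eta)|\tau|^2-2\langle\tau,\bar\nabla_{\nabla\eta}\phi_m\rangle-(\Delta_0\eta)\langle\tau,\phi_m\rangle\Big)\le\frac CR\,I(R).
\]
The last step uses \eqref{eq:hardy} and the Cauchy--Schwarz inequality. By the hypothesis, $\tau=0$ on $\{y=0\}$. Hence $\bar\nabla d\phi=0$ there.

As in the proof of Theorem \ref{thm:main}, the section $\sigma_y$ has zero Cauchy data. Since $y$ is affine, Proposition \ref{prop:key} and Lemma \ref{lem:uc} give $\sigma_y=0$. Lemma \ref{lem:div} then reads
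\[
\Div\big(y^{-2}S(\partial_m)\big)=-y^{-3}|d\phi|^2 .
\]
Locally $|d\phi|=O(y^2)$, so there is no boundary term when we multiply by $\eta$ and integrate. With \eqref{eq:hardy} we find
\[
\int_{\R^m_+}\eta\,y^{-3}|d\phi|^2=\int_{\R^m_+}y^{-2}\langle S(\partial_m),\nabla\eta\rangle\le\frac CR\,I(R).
\]
Using the hypothesis once more, we obtain $d\phi=0$.
\end{proof}

\begin{Rem}
Some growth condition is needed, as the biharmonic function $y^2$ shows.
\end{Rem}

\section{Extrinsic biharmonic maps with constant boundary data}

The extrinsic energy is also conformally invariant in dimension four, in the sense explained in Corollary \ref{cor:extrinsic}. However, its Euler--Lagrange equation gives an inhomogeneous equation for $\sigma_f$, and the previous argument breaks down. To obtain a counterexample we construct the map first and then choose the target to contain it.

\subsection{Reduction to a differential inequality}
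Identify $\R^4$ with $\mathbb C^2$ and let
\[
Y(z_1,z_2)=\big(z_1^3,\sqrt3\,z_1^2z_2,\sqrt3\,z_1z_2^2,z_2^3\big)\in\R^8\subset\R^n .
\]
The components of $Y$ are harmonic cubic polynomials, and $|Y(x)|=|x|^3$. Thus $Y$ maps $\s^3$ into $\s^{n-1}$, and $\Delta_SY=-15Y$, where $\Delta_S=\Div\nabla$ on $\s^3$. With $t=\log|x|$ and $\theta=x/|x|$, we consider maps
\begin{equation}\label{eq:ansatz}
u(x)=\big(a(t)Y(\theta),\,b(t)\big)\in\R^n\times\R^3 .
\end{equation}
In dimension four $\Delta_0^2=|x|^{-4}\big((\partial_t^2+\Delta_S)^2-4\partial_t^2\big)$. Therefore
\begin{equation}\label{eq:bilap}
|x|^4\Delta_0^2u=\big((a''''-34a''+225a)\,Y,\ b''''-4b''\big).
\end{equation}
We introduce
\begin{align*}
H_1[a]&=-2a'a'''+(a'')^2+34(a')^2-225a^2,\\
H_2[b]&=-2\langle b',b'''\rangle+|b''|^2+4|b'|^2 .
\end{align*}
Differentiation shows that
\begin{equation}\label{eq:ham}
\frac d{dt}\big(H_1[a]+H_2[b]\big)=-2|x|^4\big\langle\Delta_0^2u,(a'Y,b')\big\rangle .
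\end{equation}
So the equation to be solved is $H_1[a]+H_2[b]=0$.

Suppose that $b'=w^2e$, with $w>0$ and $|e|=1$. From $\langle e,e'\rangle=0$ and $\langle e,e''\rangle=-|e'|^2$ we get
\begin{equation}\label{eq:H2}
H_2[b]=-4w^3(w''-w)+3w^4|e'|^2 .
\end{equation}
The last term can be given any positive value by letting $e$ rotate, as in Nash's spiralling construction. It therefore suffices to solve the inequality $4w^3(w''-w)>H_1[a]$.

We use the functions
\[
p(s)=\frac15\sinh5s-\frac13\sinh3s,\qquad
\chi(s)=\begin{cases}\exp\big(\frac98s-\frac1s\big),&s>0,\\0,&s\le0.\end{cases}
\]
Note that $p(0)=p'(0)=p''(0)=0$, and that $p,p'>0$ on $(0,\infty)$. For $s>0$ we have
\begin{equation}\label{eq:chi}
\frac{\chi''}{\chi}=\frac{81}{64}+\frac1{s^2}\Big(\Big(\frac1s-1\Big)^2+\frac54\Big)\ge\frac{81}{64}.
\end{equation}

\begin{Lem}\label{lem:profile}
There exist $T>3$, $K>0$ and smooth functions $a$ on $(-\infty,T+1]$ and $w$ on $\R$ with the following properties.
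\begin{itemize}
\item[i)] $a>0$ on $(-\infty,T+1)$, $a(t)=e^{3(t+T)}$ for $t\le1-T$, and $a(t)=p(T+1-t)$ for $t\ge T-1$.
\item[ii)] $w>0$ on $(-T,T)$, and $w(t)=K\chi(T-|t|)$ for $|t|\ge1$.
\item[iii)] $G:=4w^3(w''-w)-H_1[a]>0$ on $(-T,T)$.
\end{itemize}
\end{Lem}

\begin{proof}
For $T>3$ put
\[
a_-(t)=e^{3(t+T)},\qquad a_0(t)=\Big(\frac{\cosh(T/2)}{\cosh(t/2)}\Big)^5,\qquad a_+(t)=p(T+1-t).
\]
The functions $a_\pm$ solve $a''''-34a''+225a=0$, so $H_1[a_\pm]$ is constant. Letting $t\to-\infty$ for $a_-$, and evaluating at $t=T+1$ for $a_+$, we see that $H_1[a_\pm]=0$.

For a positive function $a$, with $k=a'/a$, one computes
\[
\frac{H_1[a]}{a^2}=-(9-k^2)(25-k^2)-4k^2k'+(k')^2-2kk'' .
\]
For $a_0$ we have $k=-\frac52\tanh(t/2)$, so that $|k|\le\frac52$ and $|k'|,|k''|\le\frac54$. The first term on the right is then less than $-51$, and the other three add up to less than $40$. Hence
\begin{equation}\label{eq:a0}
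H_1[a_0]\le-10\,a_0^2\qquad\text{on }\R .
\end{equation}

Fix a smooth function $\zeta\colon\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Fix also a smooth function $\varrho$ with $\varrho(t)=|t|$ for $|t|\ge1$ and $0\le\varrho\le1$ on $[-1,1]$. Define
\[
a=\zeta(T-|t|)\,a_0+\big(1-\zeta(T-|t|)\big)\,a_\pm\quad\text{for }\pm t\ge0,\qquad w=K\chi(T-\varrho(t)).
\]
Then i) and ii) hold. By \eqref{eq:chi} we have $w''-w\ge\frac{17}{64}w>0$ for $1\le|t|<T$. We check iii) in four regions. The constants $C_j,c_j>0$ below do not depend on $T$ or $K$.
\begin{itemize}
\item If $T-1\le|t|<T$, then $H_1[a]=0$, so $G>0$.
\item If $T-2\le|t|\le T-1$, then $a_0$, $a_\pm$ and their first three derivatives are bounded independently of $T$. So $H_1[a]\le C_1$ and $G\ge c_1K^4-C_1$. We fix $K$ so that this is positive.
\item If $1\le|t|\le T-2$, then $G>0$ by \eqref{eq:a0}.
\item If $|t|\le1$, then $a^2\ge c_2e^{5T}$ and $|w|+|w''|\le C_2Ke^{9T/8}$. By \eqref{eq:a0} we get $G\ge10c_2e^{5T}-C_3K^4e^{9T/2}$, which is positive for large $T$.\qedhere
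\end{itemize}
\end{proof}

\subsection{The counterexample}

\begin{Theorem}\label{thm:extrinsic}
For every $n\geq8$ there are a smooth submanifold $N\subset\R^{n+3}$, diffeomorphic to $\s^n$, and a non-constant extrinsic biharmonic map $u\in C^\infty(\bar B^4,N)$ with $du=0$ on $\partial B^4$. Moreover, every closed connected manifold of dimension $n\ge8$ has an embedding in $\R^{2n+1}$ which carries such a map.
\end{Theorem}

\begin{proof}
Take $a$, $w$ and $G$ from Lemma \ref{lem:profile}. On $(-T,T)$ let $\vartheta$ be a primitive of $w^{-2}\sqrt{2G/3}$. Define $b$ by $b(0)=0$ and
\[
b'=\frac{w^2}{\sqrt2}\,(1,\cos\vartheta,\sin\vartheta)\quad\text{for }|t|<T,\qquad b'=0\quad\text{for }|t|\ge T .
\]
When $s=T-|t|\in(0,1]$, we have $(\vartheta')^2=\frac83(\chi''(s)/\chi(s)-1)$. By \eqref{eq:chi} this is a polynomial in $1/s$ with a positive lower bound. So all derivatives of $\vartheta$ grow at most like powers of $1/s$. Since $w$ vanishes to infinite order at $\pm T$, the curve $b$ is smooth. In \eqref{eq:H2} we now have $|e'|^2=(\vartheta')^2/2$, and consequently
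\begin{equation}\label{eq:zero}
H_1[a]+H_2[b]=0\qquad\text{on }(-T,T).
\end{equation}

We first construct the target. The first component of $b$ has positive derivative on $(-T,T)$. On each of the intervals $(-\infty,-T]$ and $[T,T+1)$, the curve $b$ is constant and $a'\ne0$. Thus $t\mapsto(a(t),b(t))$ is a regular injective curve on $(-\infty,T+1)$, with $a>0$. Let
\[
N=\big\{(a(t)\omega,b(t))\ \big|\ t<T+1,\ \omega\in\s^{n-1}\big\}\cup\big\{(0,b(-T)),\,(0,b(T))\big\}.
\]
Near the two added points, which are distinct, $N$ is a flat $n$-disc. Hence $N$ is a smooth compact submanifold of revolution, diffeomorphic to $\s^n$.

Next, define $u$ by \eqref{eq:ansatz} on the ball $\{|x|\le e^{T+1}\}$. Near the origin $u(x)=(e^{3T}Y(x),b(-T))$, so $u$ is smooth. It is non-constant and takes values in $N$. On the boundary sphere $a=a'=0$ and $b'=0$, so $du=0$ there.

It remains to check the equation. If $|t|\ge T$, then $\Delta_0^2u=0$ by \eqref{eq:bilap}. If $|t|<T$, then $T_uN$ is spanned by $(a'Y,b')$ and by the vectors $(\xi,0)$ with $\xi\perp Y(\theta)$. The vector $\Delta_0^2u$ is orthogonal to the latter by \eqref{eq:bilap}, and to the former by \eqref{eq:ham} and \eqref{eq:zero}. So $u$ is extrinsic biharmonic, and a dilation transfers it to $\bar B^4$.

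For the last assertion, note that the compact set $u(\bar B^4)$ is not all of $N$, because $n>4$. Hence it lies in the interior of a smooth closed $n$-disc $D\subset N$. Identify $D$ with a disc in a given closed connected $n$-manifold $N_0$. By the relative form of Whitney's embedding theorem, the inclusion $D\subset\R^{n+3}\subset\R^{2n+1}$ extends to an embedding of $N_0$. The tangent spaces along the image of $u$ do not change, so $u$ is extrinsic biharmonic as a map into $N_0$.
\end{proof}

In the next statement $P=\Delta_S^2-2\Delta_S$ is the Paneitz operator of $\s^4$, where now $\Delta_S=\Div\nabla$ on $\s^4$. We denote by $q$ the boundary value of $u$.

\begin{Cor}\label{cor:extrinsic}
Let $N$ be one of the targets in Theorem \ref{thm:extrinsic}.
\begin{itemize}
\item[i)] There is a non-constant $v\in C^\infty(\s^4_+,N)$ with $Pv\perp T_vN$, such that $v=q$ and $dv=0$ on $\partial\s^4_+$.
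\item[ii)] There is a sequence of smooth extrinsic biharmonic maps $\bar B^4\to N$, with the Dirichlet data of the constant $q$, which converges to $q$ weakly but not strongly in $W^{2,2}$.
\item[iii)] There is a map $U\in W^{2,2}(B_1^+,N)$ on the half-ball of $\R^5$ which is discontinuous at the origin. Away from the origin it is smooth up to the boundary and extrinsic biharmonic, with $U=q$ and $dU=0$ on the flat part of the boundary.
\end{itemize}
\end{Cor}

\begin{proof}
Under a conformal change $e^{2\rho}g$ in dimension four, the Paneitz operator is multiplied by $e^{-4\rho}$. For the flat metric it equals $\Delta_0^2$. Composing $u$ with a stereographic projection gives i).

For ii), let $\gamma_k$ be M\"obius automorphisms of $B^4$ which converge pointwise in $B^4$ to a boundary point. By the same covariance, the maps $u_k=u\circ\gamma_k$ are extrinsic biharmonic, and the positive number
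\[
\int_{B^4}|\Delta_0u_k|^2=\int_{B^4}\langle u_k-q,\Delta_0^2u_k\rangle
\]
does not depend on $k$. Since $u_k-q\in W^{2,2}_0$ and $u_k\to q$ pointwise, ii) follows.

For iii), take $U(x)=v(x/|x|)$. Then $\Delta_0^2U=|x|^{-4}Pv$. Moreover $|D^jU|\le C|x|^{-j}$ for $j=1,2$, and these bounds are locally square integrable in $\R^5$.
\end{proof}

\section{Further results on the Dirichlet problem}

We return to intrinsic biharmonic maps. The first result says that entire solutions are the only obstruction to compactness up to the boundary. No hypothesis on half-spheres is needed.

\begin{Prop}\label{prop:compact}
Let $N$ be a closed manifold, isometrically embedded in a Euclidean space, and let $\Omega\subset\R^4$ be any smooth bounded domain. Let $\phi_k\in C^\infty(\bar\Omega,N)$ be biharmonic maps with the same Dirichlet data, bounded in $W^{2,2}$. Then at least one of the following holds:
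\begin{itemize}
\item[i)] a subsequence converges in $C^\infty(\bar\Omega)$;
\item[ii)] there is a non-constant smooth biharmonic map $\psi\colon\R^4\to N$ with $\int_{\R^4}(|D^2\psi|^2+|D\psi|^4)<\infty$.
\end{itemize}
\end{Prop}

\begin{proof}
In the ambient coordinates, \eqref{eq:bitension} has the form $\Delta_0^2\phi=F(\phi,D\phi,D^2\phi,D^3\phi)$ with $F$ smooth, and it is invariant under dilations. Let
\[
\mu_k=\max_{\bar\Omega}\sum_{j=1}^3|D^j\phi_k|^{1/j},
\]
and let the maximum be attained at $x_k$. If $\mu_k$ has a bounded subsequence, then the $L^p$ and Schauder estimates for the Dirichlet problem for $\Delta_0^2$ (see \cite{ADN}) give i).

Otherwise consider $\psi_k(x)=\phi_k(x_k+x/\mu_k)$. These maps satisfy $\sum_j|D^j\psi_k|^{1/j}\le1$, with equality at $0$. Along a subsequence, their domains either exhaust $\R^4$ or converge smoothly to a half-space. In the second case their Dirichlet data converge smoothly, on compact sets, to those of a constant map.

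By the local versions of the same estimates, a subsequence converges smoothly on compact sets, up to the boundary, to a non-constant biharmonic map $\psi$. Scale invariance and the embedding $W^{2,2}\subset W^{1,4}$ give $\int(|D^2\psi|^2+|D\psi|^4)<\infty$. Since $|\bar\nabla d\psi|\le|D^2\psi|$, Theorem \ref{thm:half} excludes the half-space. Thus ii) holds.
\end{proof}

On the ball, the boundary values of $\sigma_f$ are determined by the Dirichlet data, even when these are not constant. This yields a nonlinear version of the maximum estimates of Miranda and Agmon for biharmonic functions (see \cite{Ag}).

\begin{Prop}
Let $N$ be complete and simply connected, with non-positive sectional curvature, and let $\phi\in C^\infty(\bar B^4,N)$ be biharmonic. Then, for all $q\in N$ and $x\in B^4$,
\[
\operatorname{dist}(q,\phi(x))\le\max_{\partial B^4}\operatorname{dist}(q,\phi)+\frac{1-|x|^2}{2}\,\max_{\partial B^4}|d\phi(\nu)| .
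\]
\end{Prop}

\begin{proof}
Let $f=(1-|x|^2)/2$ and $\Lambda=\max_{\partial B^4}|d\phi(\nu)|$. By Proposition \ref{prop:key} and the curvature assumption,
\[
\frac12\Delta_0|\sigma_f|^2=|\bar\nabla\sigma_f|^2+\langle R^N(\phi_i,\sigma_f)\phi_i,\sigma_f\rangle\ge0 .
\]
As $\sigma_f=2d\phi(\nu)$ on $\partial B^4$, we get $|\sigma_f|\le2\Lambda$.

For $\varepsilon>0$ the function $F=(\operatorname{dist}(q,\cdot)^2+\varepsilon^2)^{1/2}$ is smooth and convex, with $|dF|\le1$. The operator $L=f\Delta_0-2\langle\nabla f,\nabla\,\cdot\,\rangle$ satisfies $Lf=-2$ and
\[
L(F\circ\phi)\ge dF(\sigma_f)\ge-2\Lambda .
\]
Hence $L(F\circ\phi-\Lambda f)\ge0$. Since $L$ is locally uniformly elliptic in $B^4$, the strong maximum principle shows that $F\circ\phi-\Lambda f$ attains its maximum on $\partial B^4$. We conclude by letting $\varepsilon\to0$.
\end{proof}

\begin{Rem}
The estimate is sharp: equality holds everywhere for $N=\R$, $q=0$ and $\phi=(1-|x|^2)/2$.
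\end{Rem}

\end{document}
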